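\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{ruledef}{Rule}
\newcommand{\pos}[1]{\left(#1\right)_{+}}
\newcommand{\EF}{\textnormal{\textsc{EquilibriumWithFees}}}
\newcommand{\SW}{\textnormal{\textsc{SlowWinStrength}}}

\title{\textbf{How Much Selfishness Do Tournament Rules Need\\ to Resist Larger Coalitions?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule turns the results of a round robin among $n$ teams into a lottery over winners. It is $k$-non-manipulable for $\lambda$ ($k$-NM$_\lambda$) if at most $k$ teams that fix their mutual matches can never gain more than $\lambda$ times the winning probability that they individually give up. For pairs, Condorcet consistent and monotone rules with constant $\lambda$ are known. Ding, Li, and Wang recently showed that this notion implies the additive and multiplicative notions of non-manipulability, and asked about larger coalitions. There, the uniform lottery gives only $\lambda=n$.

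For every $k$ and $n$, we construct a Condorcet consistent and monotone rule that is $k$-NM$_\lambda$ with $\lambda=O(k\log^4 n)$. Up to a polylogarithmic factor, the size of the coalition thus replaces the size of the league. The guarantee holds even if the coalition also collects the gains of all outside teams. Our rule defines its scores by an equilibrium equation, from which the matches inside any coalition cancel. For three teams, we also give a simpler rule with constant $\lambda$.
\end{abstract}

\section{Introduction}

In a round-robin tournament, each of $n$ teams meets every other team once. A tournament rule reads the results and assigns each team a probability of being declared the winner. Two requirements are standard. The rule should be \emph{Condorcet consistent}, so that an undefeated team always wins. It should also be \emph{monotone}, so that no team profits from losing a match.

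A third concern is collusion. No Condorcet consistent rule can stop every pair of teams from raising its joint winning probability \cite{AK10}. However, teams may be reluctant to give up their own chances for a partner. Pennock, Schvartzman, and Xue \cite{PSX24} measure this reluctance by a selfishness parameter $\lambda$: teams collude only if their joint gain exceeds $\lambda$ times their sacrifice. The designer wants a rule that deters collusion for as small a $\lambda$ as possible.

For pairs, a constant suffices. Pennock, Schoepflin, and Wang \cite{PSW25} achieved $\lambda=11$, and Ding, Li, and Wang \cite{DLW26} achieved $\lambda=2$. The latter paper also formulated the notion for coalitions of size $k$ and left larger coalitions open. For $k\ge3$, we know of no published guarantee better than the linear one of the uniform lottery (Example~\ref{ex:uniform}). Two facts make the problem difficult.
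\begin{itemize}
\item \emph{Weak teams must be rewarded.} If a team $w$ has a single loss, then the team that beat it can make $w$ the certain winner. That team needs a substantial stake, even if it lost all its other matches.
\item \emph{Rewards can be traded.} Suppose $a$ is rewarded for beating a strong team $h$. If $a$ throws its match to $h$ while $h$ throws a match to $b$, the reward moves to $b$ and $h$ keeps its win count. A coalition can use such moves to refund the members who made a sacrifice.
\end{itemize}

\subsection{Contribution}

Our main theorem covers all coalition sizes, including sizes that grow polynomially with $n$. Table~\ref{tab:bounds} summarizes the bounds.

\smallskip
\noindent\textbf{Main Result 1 (Theorem~\ref{thm:main}).} For all $2\le k\le n$, the $\EF$ rule is Condorcet consistent, monotone, and $k$-NM$_\lambda$ with $\lambda=O(k\log^4n)$. Moreover, $\lambda$ times the coalition's sacrifice bounds the combined gain of all $n$ teams.
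\smallskip

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
\textbf{Coalition size} & \textbf{Baseline} & \textbf{This paper}\\
\midrule
$k=2$ & $2$ \cite{DLW26} & --\\
$k=3$ & $n$ (Example~\ref{ex:uniform}) & $O(1)$ (Thm.~\ref{thm:three})\\
any $k$ & $n$ (Example~\ref{ex:uniform}) & $O(k\log^4 n)$ (Thm.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Values of $\lambda$ attained by Condorcet consistent, monotone, $k$-NM$_\lambda$ rules.}
\label{tab:bounds}
\end{table}

In the rules of \cite{PSW25,DLW26}, the reward for beating a team depends on that team's win count. In ours, it depends on that team's own score, so the scores are defined by a system of equations. A score decays exponentially in the total score of the teams that beat it. In addition, the few teams with the highest scores pay a \emph{fee} to each team that beat them.

When the equations of a coalition's members are added, the results of their mutual matches cancel. This leaves one constraint on the scores that survives every manipulation, however many trades it combines. We show that this constraint forces a loss on some member.

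Our second result removes the dependence on $n$ for three teams.

\smallskip
\noindent\textbf{Main Result 2 (Theorem~\ref{thm:three}).} The $\SW$ rule is Condorcet consistent, monotone, and $3$-NM$_\lambda$ for an absolute constant $\lambda$.

\subsection{Related Work}

Collusion in tournaments was first studied by Altman, Procaccia, and Tennenholtz \cite{APT09} and by Altman and Kleinberg \cite{AK10}. Most later work bounds a coalition's additive gain. The optimal bound for pairs is $1/3$ \cite{SSW17}, and three teams are treated in \cite{DW22,MSS24}. Schvartzman et al.\ \cite{SWZZ20} obtain $2/3$ for all coalition sizes with a non-monotone rule, built on the equilibrium of the zero-sum tournament game \cite{LLL93}. An additive bound allows gains that cost the coalition nothing, so it gives no bound on $\lambda$. Conversely, $k$-NM$_\lambda$ implies both an additive and a multiplicative bound \cite{DLW26}.

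The closest works are \cite{PSW25} and \cite{DLW26}. From them we take the ideas of rewarding wins over strong teams, and of dividing the scores by a fixed number before sharing out the remainder. Our rule for three teams is their win-strength score with different parameters.

Our main rule also uses two classical ideas. Without fees, its equation is an unnormalized logit equilibrium \cite{MP95} of the tournament game, and Lemma~\ref{lem:propagation} adapts the usual monotonicity argument for zero-sum games. The fees flow from losers to winners, as in Markov chain rankings \cite{Dan69,Las97}.

\section{Preliminaries}

A \emph{tournament} $T$ on $N=\{1,\dots,n\}$ specifies a winner for each pair of teams. We write $i\to_Tj$ if $i$ beats $j$. Let $B_i(T)=\{j:j\to_Ti\}$ and $\ell_i(T)=|B_i(T)|$. Extending a term from \cite{DLW26}, we call the teams in $B_i(T)$ the \emph{blockers} of $i$. A team without blockers is a \emph{Condorcet winner}. For a vector $x$ and a set $A$, we write $x_A=\sum_{i\in A}x_i$. For a real number $y$, we write $\pos{y}=\max\{y,0\}$.

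\begin{definition}[Tournament rule]
A rule $r$ assigns a probability distribution $r(T)$ on $N$ to each tournament $T$. It is Condorcet consistent if $r_w(T)=1$ whenever $w$ is a Condorcet winner of $T$.
\end{definition}

\begin{definition}[Adjacency and monotonicity]
Tournaments $T,T'$ are $S$-adjacent if they differ only in matches between two members of $S$. A rule $r$ is monotone if $r_i(T')\le r_i(T)$ whenever $T'$ arises from $T$ by reversing one match that $i$ won.
\end{definition}

For a rule $r$, the \emph{sacrifice} of a coalition $S$ and the \emph{total gain} of all teams are
\[
L_S(T,T')=\sum_{i\in S}\pos{r_i(T)-r_i(T')},
\qquad
G(T,T')=\sum_{i\in N}\pos{r_i(T')-r_i(T)}.
\]

\begin{definition}[$k$-NM$_\lambda$ \cite{PSX24,DLW26}]
A rule $r$ is $k$-NM$_\lambda$ if
\[
r_S(T')\le r_S(T)+\lambda L_S(T,T')
\]
for all $S$ with $|S|\le k$ and all $S$-adjacent $T,T'$.
\end{definition}

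Since $r_S(T')-r_S(T)\le G(T,T')$, this condition follows from the stronger inequality
\begin{equation}\label{eq:strong}
G(T,T')\le\lambda L_S(T,T').
\end{equation}

\section{Handling Condorcet Winners}

The \emph{completion} of a rule $q$ selects the Condorcet winner if there is one, and follows $q$ otherwise. Both of our rules are completions. The next proposition deals with all manipulations that involve a Condorcet winner.

\begin{proposition}\label{prop:completion}
Let $\lambda\ge1$. Suppose that $q_{B_w(T)}(T)\ge1/\lambda$ whenever $1\le\ell_w(T)\le k-1$. Then the completion $r$ of $q$ satisfies \eqref{eq:strong} for all $|S|\le k$ and all $S$-adjacent $T,T'$ of which at least one has a Condorcet winner. If $q$ is monotone, then so is $r$.
\end{proposition}

\begin{proof}
Suppose first that $T$ has a Condorcet winner $w$. If $w\notin S$, then $r(T')=r(T)$. If $w\in S$, then $G(T,T')=1-r_w(T')\le L_S(T,T')$.

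Suppose next that only $T'$ has a Condorcet winner $w$. All losses of $w$ were reversed, so $B_w(T)\cup\{w\}\subseteq S$ and $1\le\ell_w(T)\le k-1$. These blockers drop to probability zero. Hence $L_S(T,T')\ge1/\lambda$, while $G(T,T')\le1$.

For monotonicity, let $T'$ arise by reversing a win of $i$. If $T'$ has a Condorcet winner, it is not $i$, so $r_i(T')=0$. If only $T$ has one, it is $i$, so $r_i(T)=1$. Otherwise $r$ agrees with $q$ on both tournaments.
\end{proof}

\begin{example}[Uniform lottery]\label{ex:uniform}
Let $q_i(T)=1/n$ for all $i$ and $T$. By Proposition~\ref{prop:completion}, its completion is monotone and satisfies \eqref{eq:strong} with $\lambda=n$ for every coalition.
\end{example}

\section{Non-Manipulability for \texorpdfstring{$\lambda=O(k\log^4n)$}{lambda = O(k polylog n)}}\label{sec:main}

Fix $2\le k\le n$ and set
\[
M=2\ln n,\qquad \varepsilon=\frac1{600M},\qquad \theta=\frac{\varepsilon}{k},\qquad \tau=\theta e^{-\varepsilon},\qquad p=\varepsilon\tau .
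\]
A team with score $x$ pays each of its blockers the fee
\[
\varphi(x)=p\cdot\frac{n^{\sigma(x)}-1}{n-1},
\qquad\text{where}\quad
\sigma(x)=\min\Bigl\{1,\ \frac2p\pos{x-\tau}\Bigr\}.
\]
The fee is continuous and nondecreasing. It equals $0$ for $x\le\tau$ and $p$ for $x\ge\tau(1+\varepsilon/2)$. Given a tournament $T$ and scores $s\in\mathbb R_{>0}^N$, define
\[
D_i=\frac{s_i}2+\sum_{j:\,j\to_Ti}s_j,
\qquad
P_i=\sum_{j:\,i\to_Tj}\varphi(s_j)-\ell_i(T)\varphi(s_i).
\]
Thus $D_i$ weighs the defeats of $i$, and $P_i$ is its net income from fees.

\begin{ruledef}[$\EF$]\label{rule:main}
On a tournament $T$, do the following.
\begin{enumerate}[label=\arabic*.]
\item If $T$ has a Condorcet winner, select it and stop.
\item If $n<30000\,kM^2$, select a uniformly random team and stop.
\item Let $s$ be the unique positive solution of
\begin{equation}\label{eq:score}
s_i\Bigl(D_i+\ln\frac{s_i}{\theta}\Bigr)=P_i\qquad\text{for all }i\in N.
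\end{equation}
\item Let $\omega_i=\pos{\tau-s_i}$, and select team $i$ with probability
\[
q_i(T)=\frac{s_i}{M}+\Bigl(1-\frac{s_N}{M}\Bigr)\frac{\omega_i}{\omega_N}.
\]
\end{enumerate}
\end{ruledef}

\begin{theorem}\label{thm:main}
For all $2\le k\le n$, the $\EF$ rule is well defined, Condorcet consistent, monotone, and $k$-NM$_\lambda$ with $\lambda=10^8\,k\ln^4n$. Moreover, it satisfies \eqref{eq:strong} for all $|S|\le k$ and all $S$-adjacent $T,T'$.
\end{theorem}

\noindent\emph{Proof overview.}
Without fees, \eqref{eq:score} reads $s_i=\theta e^{-D_i}$. A team whose blockers have little score therefore rises above $\tau$ and has to pay them (Lemma~\ref{lem:blockers}). To analyze a manipulation, we single out a \emph{core}, made up of the coalition and the teams that pay fees. The core has total score $O(\varepsilon)$. The other teams amplify a disturbance by a factor of only $O(M)$, so their feedback on the core is weak (Lemma~\ref{lem:propagation}). Conservation of fees then bounds the disturbance by the coalition's losses (Lemma~\ref{lem:loss}).

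\medskip
Until the proof of the theorem, assume $n\ge30000\,kM^2$. Then
\begin{equation}\label{eq:parameters}
M\ge1,\qquad \theta/2\le\tau\le\theta\le\varepsilon/2,\qquad n\tau\ge24M .
\end{equation}
We study Steps 3 and 4 on all tournaments, including those with a Condorcet winner. For a solution $s$ of \eqref{eq:score}, write
\[
g_i=D_i+\ln\frac{s_i}\theta=\frac{P_i}{s_i},
\qquad
W=\{i:s_i>\tau\}.
\]
Only teams in $W$ pay fees. The following basic facts are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
System \eqref{eq:score} has a positive solution. Every positive solution satisfies:
\begin{enumerate}[label=(\alph*)]
\item $s_N\le M$;
\item $s_W\le2\varepsilon$ and $|W|\le4k$;
\item $|\ln(s_i/\theta)|\le M$ and $-\varepsilon\le g_i\le2M$ for all $i$, and $g_i\le M$ for $i\notin W$;
\item $\ell_i(T)\varphi(s_i)\le8kp$ for all $i$.
\end{enumerate}
\end{lemma}

We first check that blockers receive the stake required by Proposition~\ref{prop:completion}.

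\begin{lemma}\label{lem:blockers}
If $s$ solves \eqref{eq:score} and $\ell_w(T)\ge1$, then $s_{B_w(T)}\ge p/(8M)$.
\end{lemma}

\begin{proof}
Let $m=s_{B_w(T)}$, and let $i$ be a blocker of $w$. If $i\notin W$, then $Ms_i\ge s_ig_i=P_i\ge\varphi(s_w)$. If $i\in W$, then $Ms_i\ge\tau\ge\varphi(s_w)$. Summing over the blockers gives
\[
\ell_w(T)\varphi(s_w)\le Mm .
\]
If $\varphi(s_w)=p$, we are done. Otherwise $s_w<\tau(1+\varepsilon/2)\le\theta e^{-\varepsilon/2}$. Since $\varphi(s_w)=0$ unless $s_w>\tau$, the equation of $w$ gives
\[
\frac\varepsilon2\le\ln\frac\theta{s_w}=D_w-\frac{P_w}{s_w}
\le m+\frac\theta2+\frac{Mm}{\tau}
\le\frac\varepsilon4+\frac{2Mm}\tau .
\]
Hence $m\ge\varepsilon\tau/(8M)$.
\end{proof}

We now compare two tournaments. Fix a possibly empty set $S$ with $|S|\le k$, and $S$-adjacent tournaments $T,T'$. Let $s,s'$ be any positive solutions of \eqref{eq:score} for $T,T'$. Primed quantities refer to $T'$ and $s'$. For any quantity $y$, write $\Delta y=y'-y$ and $\bar y=(y+y')/2$, so that $\Delta(xy)=\bar x\,\Delta y+\Delta x\,\bar y$. Our goal is to bound
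\[
X=\|\Delta s\|_1 .
\]

Let $Q$ be the matrix with $Q_{ii}=1/2$, with $Q_{ij}=1$ if $j\to_Ti$, and with zeros elsewhere. Then $D=Qs$, and so
\[
\Delta D=f+h,\qquad\text{where}\quad f=\bar Q\,\Delta s,\quad h=(\Delta Q)\,\bar s .
\]
The entries of $\bar Q$ lie in $[0,1]$, and $\bar Q+\bar Q^{\mathsf T}$ is the all-ones matrix. Therefore
\begin{equation}\label{eq:f}
|f_i|\le X\quad\text{for all }i,
\qquad
\sum_{i\in N}f_i\,\Delta s_i=\frac12(\Delta s_N)^2\ge0 .
\end{equation}
The matrix $\Delta Q$ is skew-symmetric and vanishes outside $S\times S$. Therefore
\begin{equation}\label{eq:h}
h_i=0\quad\text{for }i\notin S,
\qquad
\sum_{i\in S}\bar s_ih_i=0 .
\end{equation}

Put $z_i=\frac12\ln(s_i'/s_i)$. Then $\bar s_i\ln(s_i'/s_i)=(z_i\coth z_i)\Delta s_i$, where $z\coth z$ is read as $1$ at $z=0$. Taking differences in $P_i=s_ig_i$ gives the exact identity
\begin{equation}\label{eq:master}
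c_i\,\Delta s_i=\Delta P_i-\bar s_i(f_i+h_i),
\qquad\text{where}\quad c_i=z_i\coth z_i+\bar g_i .
\end{equation}
Since $1\le z\coth z\le1+|z|$, Lemma~\ref{lem:basic}(c) yields $1/2\le c_i\le4M$.

The \emph{core} is $C=S\cup W\cup W'$. It has at most $9k$ teams, and every team outside $W$ has $s_i\le\theta$. Hence $s_C\le2\varepsilon+9k\theta=11\varepsilon$, and likewise $s'_C\le11\varepsilon$. By \eqref{eq:f},
\begin{equation}\label{eq:core}
\sum_{i\in C}\bar s_i|f_i|\le11\varepsilon X .
\end{equation}
Define the \emph{disturbance} of team $i$ by
\begin{equation}\label{eq:a}
a_i=\begin{cases}
\Delta P_i-\bar s_i(f_i+h_i)=c_i\,\Delta s_i,& i\in C,\\
\Delta P_i,& i\notin C.
\end{cases}
\end{equation}
Let $\Delta\varphi_i=\varphi(s_i')-\varphi(s_i)$. Inside the core, $a_i$ has the sign of $\Delta s_i$. Outside the core, $\Delta\varphi_i=0$. Consequently, for every team,
\begin{equation}\label{eq:sign}
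a_i\ge0\ \Longrightarrow\ \Delta\varphi_i\ge0,
\qquad
a_i\le0\ \Longrightarrow\ \Delta\varphi_i\le0 .
\end{equation}

The next lemma shows that the positive disturbances control all score changes.

\begin{lemma}\label{lem:propagation}
If $\sum_{i\in N}\pos{a_i}\le K+11\varepsilon X$ for some $K\ge0$, then $X\le32MK$.
\end{lemma}

\begin{proof}
Net incomes sum to zero in each tournament. By \eqref{eq:h} and \eqref{eq:core}, we get $|a_N|\le11\varepsilon X$. Thus
\begin{equation}\label{eq:anorm}
\|a\|_1=2\sum_{i\in N}\pos{a_i}-a_N\le2K+33\varepsilon X .
\end{equation}

Let $b_i=a_i/c_i$. Let $\kappa_i=\bar s_i/c_i$ for $i\notin C$, and $\kappa_i=0$ for $i\in C$. By \eqref{eq:master} and Lemma~\ref{lem:basic}(a),
\[
\Delta s_i=b_i-\kappa_if_i,\qquad \|b\|_1\le2\|a\|_1,\qquad \kappa_N\le2M .
\]
Substituting the first identity into \eqref{eq:f} gives
\[
\sum_i\kappa_if_i^2\le\sum_ib_if_i\le\|b\|_1X .
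\]
By the Cauchy--Schwarz and arithmetic--geometric mean inequalities,
\[
X\le\|b\|_1+\sum_i\kappa_i|f_i|
\le\|b\|_1+\sqrt{2M\|b\|_1X}
\le(1+M)\|b\|_1+\frac X2 .
\]
Hence $X\le4M\|b\|_1\le8M\|a\|_1$. Together with \eqref{eq:anorm}, this gives $X\le16MK+264M\varepsilon X$. The lemma follows because $264M\varepsilon<1/2$.
\end{proof}

We can now charge all score changes to the members whose scores fall. Let
\[
S^-=\{i\in S:\Delta s_i<0\},\qquad
Y_1=\sum_{i\in S^-\setminus W}|\Delta s_i|,\qquad
Y_2=\sum_{i\in S^-\cap W}|\Delta s_i| .
\]

\begin{lemma}\label{lem:loss}
We have $X\le352M^2(Y_1+kY_2)$. In particular, the positive solution of \eqref{eq:score} is unique.
\end{lemma}

\begin{proof}
Let $Z=S\cup\{i:a_i>0\}$. Fees between two teams of $Z$ cancel in $P_Z$, so $P_Z$ equals the fees paid into $Z$ minus the fees paid out of $Z$. Because $S\subseteq Z$, the matches between $Z$ and $N\setminus Z$ have the same results in $T$ and $T'$. By \eqref{eq:sign}, no team outside $Z$ raises its fee, and no team in $Z\setminus S^-$ lowers its fee. Therefore
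\[
\Delta P_Z\le\sum_{i\in S^-}\ell_i(T)|\Delta\varphi_i| .
\]
Summing \eqref{eq:a} over $Z$ and using \eqref{eq:h} and \eqref{eq:core} gives $a_Z\le\Delta P_Z+11\varepsilon X$. On the other hand, $a_Z=\sum_{i\in N}\pos{a_i}-\sum_{i\in S^-}c_i|\Delta s_i|$. So Lemma~\ref{lem:propagation} applies with
\[
K=\sum_{i\in S^-}\bigl(c_i|\Delta s_i|+\ell_i(T)|\Delta\varphi_i|\bigr).
\]

It remains to bound the fee terms. For $i\in S^-\setminus W$, both fees are zero. For $i\in S^-\cap W$, we use Lemma~\ref{lem:basic}(d), the inequality $1-n^{-y}\le y\ln n$, and the fact that $\sigma$ is $(2/p)$-Lipschitz:
\begin{align*}
\ell_i(T)|\Delta\varphi_i|
&=\ell_i(T)\Bigl(\varphi(s_i)+\frac p{n-1}\Bigr)\Bigl(1-n^{-(\sigma(s_i)-\sigma(s_i'))}\Bigr)\\
&\le(8kp+p)\cdot\frac{2\ln n}{p}\,|\Delta s_i|
\ \le\ 9kM|\Delta s_i| .
\end{align*}
Thus $K\le4MY_1+(4+9k)MY_2\le11M(Y_1+kY_2)$, which proves the bound. Taking $S=\varnothing$ and $T'=T$ gives $X=0$, which proves uniqueness.
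\end{proof}

Step 4 preserves this bound up to a constant factor. The calculation is in Appendix~\ref{app:probabilities}.

\begin{lemma}\label{lem:probabilities}
Step 4 defines a probability distribution $q(T)$ on every tournament, and
\[
\|q(T')-q(T)\|_1\le10560\,kM^2\sum_{i\in S^-}\pos{q_i(T)-q_i(T')} .
\]
\end{lemma}

The same estimates identify which team loses when a single match is reversed.

\begin{lemma}\label{lem:monotone}
The rule $q$ is monotone.
\end{lemma}

\begin{proof}
Let $S=\{i,j\}$, with $i\to_Tj$ and $j\to_{T'}i$. We claim that $\Delta s_j\ge0$. Suppose not. Then $X>0$, and Lemma~\ref{lem:loss} with $T$ and $T'$ exchanged shows that the score of some member rises. Hence $\Delta s_i>0$.

The set $Z=\{v:a_v>0\}$ then contains $i$ but not $j$. The reversed match contributes $-\varphi(s_i')-\varphi(s_j)\le0$ to $\Delta P_Z$. By \eqref{eq:sign}, every other match between $Z$ and $N\setminus Z$ also contributes at most zero. Moreover, $h_i=\bar s_j>0$, and $h$ vanishes on the rest of $Z$. Summing \eqref{eq:a} over $Z$ gives
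\[
\sum_{v\in N}\pos{a_v}=a_Z\le11\varepsilon X .
\]
Lemma~\ref{lem:propagation} with $K=0$ now gives $X=0$, a contradiction.

Thus $S^-\subseteq\{i\}$. If $q_i(T')>q_i(T)$, then Lemma~\ref{lem:probabilities} gives $q(T')=q(T)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<30000\,kM^2$, then $n\le\lambda$ and Example~\ref{ex:uniform} applies. Otherwise, the rule is the completion of $q$. It is well defined by Lemmas~\ref{lem:basic}, \ref{lem:loss}, and~\ref{lem:probabilities}, and Condorcet consistent by construction.

If neither $T$ nor $T'$ has a Condorcet winner, then \eqref{eq:strong} follows from Lemma~\ref{lem:probabilities}, since $10560\,kM^2\le\lambda$. For every team $w$ with a loss, Lemma~\ref{lem:blockers} gives
\[
q_{B_w(T)}(T)\ge\frac{p}{8M^2}\ge\frac{\varepsilon^2}{16kM^2}
=\frac1{16\cdot600^2\cdot16\,k\ln^4n}\ge\frac1\lambda .
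\]
Proposition~\ref{prop:completion} now gives \eqref{eq:strong} in the remaining cases. Together with Lemma~\ref{lem:monotone}, it also gives monotonicity.
\end{proof}

\section{A Constant Bound for Three Teams}

Three teams have few ways to trade rewards. For them, win-strength scores in the style of \cite{PSW25,DLW26} suffice, provided that the scores decay slowly.

\begin{ruledef}[$\SW$]
Let $\eta=1/200$ and $M_0=6/\eta^3$. On a tournament $T$, do the following.
\begin{enumerate}[label=\arabic*.]
\item If $T$ has a Condorcet winner, select it and stop.
\item If $n<200$, select a uniformly random team and stop.
\item Let $u_i=(1-\eta)^{\ell_i(T)}$ and $t_i=u_i/\eta+\sum_{j:\,i\to_Tj}u_j$. Select team $i$ with probability
\[
q_i(T)=\frac{t_i}{M_0}+\frac1n\Bigl(1-\frac{t_N}{M_0}\Bigr).
\]
\end{enumerate}
\end{ruledef}

\begin{theorem}\label{thm:three}
The $\SW$ rule is Condorcet consistent, monotone, and $3$-NM$_\lambda$ with $\lambda=5\cdot10^7$.
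\end{theorem}

\begin{proof}
By Example~\ref{ex:uniform}, we may assume $n\ge1/\eta$. If $c$ teams have $m$ losses each, then $\binom c2\le cm$, so $c\le2m+1$. Hence
\[
t_N=\sum_j\Bigl(\frac1\eta+\ell_j(T)\Bigr)u_j
\le\sum_{m\ge0}(2m+1)\Bigl(\frac1\eta+m\Bigr)(1-\eta)^m\le M_0 ,
\]
and $q(T)$ is a distribution. A blocker of a team with at most two losses receives at least $(1-\eta)^2/M_0\ge1/\lambda$. By Proposition~\ref{prop:completion}, it suffices to show that $q$ is monotone and $3$-NM$_3$.

Let $T\ne T'$ be $S$-adjacent with $|S|\le3$. Let $R\subseteq S$ consist of the teams that play a reversed match, and let $F=\max_{i\in R}u_i$. If $i$ beats $j$ in $T'$ but not in $T$, set $x_{ij}=1$ and $x_{ji}=-1$. Set all other $x_{ij}$ to zero. Define
\[
e_i=\sum_jx_{ij},\qquad m_i=\sum_jx_{ij}(u_i+u_j).
\]
Then $|e_i|\le2$ and $m_S=0$. Since $u_i'=(1-\eta)^{-e_i}u_i$, we have $|\Delta u_i-\eta e_iu_i|\le4\eta^2F$ and $|\Delta u_i|\le3\eta F$. Also, $\Delta u_i=0$ outside $R$. It follows that
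\begin{align*}
|\Delta t_i-m_i|&=\Bigl|\frac{\Delta u_i}\eta-e_iu_i+\sum_{j:\,i\to_{T'}j}\Delta u_j\Bigr|\le13\eta F,\\
|\Delta t_N|&=\Bigl|\sum_{j\in R}\Bigl(\bigl(\tfrac1\eta+\ell_j(T')\bigr)\Delta u_j-e_ju_j\Bigr)\Bigr|\le24\eta nF .
\end{align*}
Therefore, for every team $i$,
\begin{equation}\label{eq:three}
|M_0\,\Delta q_i-m_i|\le37\eta F\le F/4 .
\end{equation}
If $i$ throws a single match, then $m_i\le-F$, so $q$ is monotone. For non-manipulability, there are two cases.

\smallskip
\noindent\emph{Case 1: the reversed matches form a directed triangle.}
No win count changes, so $M_0\Delta q_i=m_i$ exactly. Hence $\Delta q_S=0$.

\smallskip
\noindent\emph{Case 2: the reversed matches are acyclic.}
We claim that some $i\in R$ has $m_i\le-F/2$. Choose $v\in R$ with $u_v=F$. Call a team in $R$ a \emph{source} if no match is thrown to it. If $v$ is a source, or if a source throws a match to $v$, then that source has $m_i\le-F$. Otherwise exactly two matches are reversed: some $a$ throws to some $b$, and $b$ throws to $v$. Then $m_a+m_b=-(u_b+u_v)\le-F$, which proves the claim.

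By \eqref{eq:three}, the coalition sacrifices at least $F/(4M_0)$. Since $m_S=0$, the same inequality gives $\Delta q_S\le3F/(4M_0)$. Thus $q$ is $3$-NM$_3$.
\end{proof}

\section{Conclusion}

We have shown that selfishness $O(k\log^4n)$ deters all coalitions of at most $k$ teams under a Condorcet consistent and monotone rule, and that constant selfishness deters coalitions of three. These guarantees are asymptotic, and the constants have not been optimized.

Several questions remain. We do not know whether $\lambda$ can be made independent of $n$ for a fixed $k\ge4$. We also prove no lower bound, so the linear dependence on $k$ may not be necessary. Finally, our main rule is specified by a nonlinear system, and we have not analyzed the cost of solving it.

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system (Claude). The proofs have not been machine-checked.

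\begin{thebibliography}{99}
\bibitem{AK10} A.~Altman and R.~Kleinberg. Nonmanipulable randomized tournament selections. In \emph{AAAI}, 2010.
\bibitem{APT09} A.~Altman, A.~D. Procaccia, and M.~Tennenholtz. Nonmanipulable selections from a tournament. In \emph{IJCAI}, 2009.
\bibitem{Dan69} H.~E. Daniels. Round-robin tournament scores. \emph{Biometrika}, 56, 1969.
\bibitem{DW22} A.~Dinev and S.~M. Weinberg. Tight bounds on 3-team manipulations in randomized death match. In \emph{WINE}, 2022.
\bibitem{DLW26} K.~Ding, B.~Li, and F.~Wang. How well can strategyproof tournament rules resist pairwise manipulation? arXiv:2609.07062, 2026.
\bibitem{Kul97} W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{American Mathematical Monthly}, 104, 1997.
\bibitem{LLL93} G.~Laffond, J.-F. Laslier, and M.~Le~Breton. The bipartisan set of a tournament game. \emph{Games and Economic Behavior}, 5, 1993.
\bibitem{Las97} J.-F. Laslier. \emph{Tournament Solutions and Majority Voting}. Springer, 1997.
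\bibitem{MP95} R.~D. McKelvey and T.~R. Palfrey. Quantal response equilibria for normal form games. \emph{Games and Economic Behavior}, 10, 1995.
\bibitem{MSS24} D.~Mik\v{s}an\'{\i}k, A.~Schvartzman, and J.~Soukup. On approximately strategy-proof tournament rules for collusions of size at least three. In \emph{ADT}, 2024. arXiv:2407.17569.
\bibitem{PSW25} D.~Pennock, D.~Schoepflin, and K.~Wang. Strategyproof tournament rules for teams with a constant degree of selfishness. In \emph{WINE}, 2025. arXiv:2512.05235.
\bibitem{PSX24} D.~Pennock, A.~Schvartzman, and E.~Xue. Toward fair and strategyproof tournament rules for tournaments with partially transferable utilities. In \emph{ADT}, 2024. arXiv:2408.10346.
\bibitem{SSW17} J.~Schneider, A.~Schvartzman, and S.~M. Weinberg. Condorcet-consistent and approximately strategyproof tournament rules. In \emph{ITCS}, 2017. arXiv:1605.09733.
\bibitem{SWZZ20} A.~Schvartzman, S.~M. Weinberg, E.~Zlatin, and A.~Zuo. Approximately strategyproof tournament rules: On large manipulating sets and cover-consistence. In \emph{ITCS}, 2020. arXiv:1906.03324.
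\end{thebibliography}

\appendix
\section{Missing Proofs for Section~\ref{sec:main}}

\subsection{Existence and Basic Bounds}\label{app:basic}

We use the Poincar\'e--Miranda theorem \cite{Kul97}: if $H:[\alpha,\beta]^n\to\mathbb R^n$ is continuous, $H_i(s)\le0$ whenever $s_i=\alpha$, and $H_i(s)\ge0$ whenever $s_i=\beta$, then $H$ has a zero.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $H_i(s)=s_i(D_i+\ln(s_i/\theta))-P_i$ on $[\theta e^{-n^2},n]^n$. If $s_i=\theta e^{-n^2}$, then $i$ pays no fees and $D_i\le n^2$, so $H_i(s)\le0$. If $s_i=n$, then $H_i(s)\ge n-np\ge0$. Hence a positive solution exists.

Now fix any positive solution. Each pair of teams has exactly one winner, so
\begin{equation}\label{eq:quadratic}
\sum_{i\in A}s_iD_i\ge\frac{s_A^2}{2}\quad\text{for all }A\subseteq N,\text{ with equality for }A=N .
\end{equation}

(a) Sum \eqref{eq:score} over $N$. Since $P_N=0$, Jensen's inequality gives
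\[
\frac{s_N^2}2=\sum_is_i\ln\frac\theta{s_i}\le s_N\ln\frac{n\theta}{s_N}.
\]
If $s_N\ge1$, this yields $s_N\le2\ln n=M$. Otherwise $s_N<1\le M$.

(b) Only teams in $W$ pay fees, so $P_W\le0$. Also, $\ln(s_i/\theta)>-\varepsilon$ on $W$. Summing \eqref{eq:score} over $W$ and using \eqref{eq:quadratic} gives $s_W^2/2-\varepsilon s_W\le0$. Thus $s_W\le2\varepsilon$, and $|W|\le2\varepsilon/\tau\le4k$.

(c) By (a), $0\le D_i\le M$. If $i\notin W$, then $P_i\ge0$ and $s_i\le\theta$. Hence $0\le g_i\le M$ and $-M\le\ln(s_i/\theta)\le0$. If $i\in W$, then (b) gives $-\varepsilon\le\ln(s_i/\theta)\le\ln(2k)\le M$. Hence $-\varepsilon\le g_i\le2M$.

(d) This is trivial for $i\notin W$. For $i\in W$, parts (b) and (c) give
\[
\ell_i(T)\varphi(s_i)=\sum_{j:\,i\to_Tj}\varphi(s_j)-s_ig_i\le4kp+2\varepsilon^2\le8kp ,
\]
where we used $\varepsilon^2=k\varepsilon\theta\le2kp$.
\end{proof}

\subsection{From Scores to Probabilities}\label{app:probabilities}

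\begin{proof}[Proof of Lemma~\ref{lem:probabilities}]
By Lemma~\ref{lem:basic}(a) and \eqref{eq:parameters},
\[
n\tau\ge\omega_N\ge n\tau-M\ge n\tau/2\ge12M .
\]
So $\rho=(1-s_N/M)/\omega_N$ lies in $[0,1/(12M)]$, and the numbers $q_i=s_i/M+\rho\omega_i$ are nonnegative and sum to one. Since $|\Delta\omega_i|\le|\Delta s_i|$,
\[
|\Delta\rho|\le\frac{X}{\omega_N'}\Bigl(\frac1M+\frac1{\omega_N}\Bigr)\le\frac{3X}{Mn\tau}.
\]
The identity $\Delta q_i=\Delta s_i/M+\rho\,\Delta\omega_i+\omega_i'\,\Delta\rho$ now gives
\begin{equation}\label{eq:qnorm}
\|\Delta q\|_1\le\frac{5X}M,
\qquad\text{and}\qquad
-M\Delta q_i\ge\frac{11}{12}|\Delta s_i|-\frac{3X\omega_i'}{n\tau}\quad\text{for }i\in S^- .
\end{equation}

Let $\Gamma=\sum_{i\in S^-}\pos{-\Delta q_i}$. For $i\in S^-\cap W$, we have $\omega_i'\le|\Delta s_i|$. Moreover, $X\le2M$ implies $3X/(n\tau)\le1/4$. Hence $-M\Delta q_i\ge|\Delta s_i|/2$, and
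\[
Y_2\le2M\Gamma .
\]
For $i\in S^-\setminus W$, we use $\omega_i'\le\tau$ to get $-M\Delta q_i\ge|\Delta s_i|/2-3X/n$. Hence
\[
Y_1\le2M\Gamma+\frac{6kX}n .
\]
Substituting both bounds into Lemma~\ref{lem:loss} and using $n\ge30000\,kM^2$,
\[
X\le352M^2\Bigl(3kM\Gamma+\frac{6kX}n\Bigr)\le1056\,kM^3\Gamma+\frac X2 .
\]
Thus $X\le2112\,kM^3\Gamma$, and \eqref{eq:qnorm} gives $\|\Delta q\|_1\le10560\,kM^2\Gamma$.
\end{proof}

\end{document}
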